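\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newenvironment{lead}{\begin{quote}\footnotesize}{\end{quote}}

\begin{document}
\title{Elementary divisors of two-row Specht modules,\\ by a splitting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"unzer and Nebe deduced the Jantzen subquotients and the elementary divisors of the Specht
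module $S^{(n-m,m)}$ from James' decomposition numbers and Schaper's formula. We give a direct
proof that uses neither of these results and yields both of them for two rows. A splitting lemma
reduces the Gram matrix to multiplication by a binomial coefficient. What remains is an
observation on digits to base $p$.
\end{abstract}

{\footnotesize\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Problem}

Let $n\geq 1$, let $0\leq m\leq n/2$ and let $p$ be a prime. We write $S_m$ for the Specht module
$S^{(n-m,m)}$ over $\Z\Sym_n$. Its standard bilinear form defines an embedding
$\eta:S_m\to S_m^\ast$, and thereby the Jantzen filtration
\[
\bar S_m(i)\;:=\;\big(\eta^{-1}(p^iS_m^\ast)+pS_m\big)/pS_m\qquad (i\geq 0).
\]
Diagonalizing $\eta$ shows that $\dim\bar S_m(i)/\bar S_m(i+1)$ is the number of elementary
divisors of the Gram matrix that have valuation $i$ at $p$. We ask for the composition factors of
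these subquotients, and for a short way to find them.

\subsection{Known results}

\subsubsection{Simple modules}

Put $D_j:=\bar S_j(0)/\bar S_j(1)$. For $0\leq j<n/2$, the $\F_p\Sym_n$-modules $D_j$ are simple
and pairwise nonisomorphic \cite[11.5]{J}. For $j=n/2$, the module $D_j$ is simple if $p$ is odd,
and zero if $p=2$.

\subsubsection{The theorem of K\"unzer and Nebe}
\label{SecKN}

Let $s\geq 0$. Put $f_p(s,t):=1$ if $t$ arises from $s+1$ by replacing some of its digits to base
$p$ by zero, the leading digit being among them. Otherwise, put $f_p(s,t):=0$. Let $(b_{i,j})$ be
the inverse of the lower unitriangular matrix $(f_p(n-2j,i-j))_{0\leq i,j\leq n/2}$. For
$j\in[0,m]$, let
\[
\mu(j)\;:=\;\sum_{i\in[j,m-1]}v_p\Big(\frac{n+1-m-i}{m-i}\Big)\,f_p(n-2j,i-j).
\]
The main theorem of \cite{KN}, found in \S2.2 there, reads as follows.

\medskip\noindent
{\bf Theorem.} {\it For all $i\geq 0$, we have, in the Grothendieck group,
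\begin{equation}
[\bar S_m(i)/\bar S_m(i+1)]\;=\sum_{j\in[0,m],\ \mu(j)=i}f_p(n-2j,m-j)\,[D_j].\tag{A}
\end{equation}
Moreover,
\begin{equation}
\Z_{(p)}\otimes(S_m^\ast/S_m)\;\cong\bigoplus_{j\in[0,m-1]}
\big(\Z/p^{\mu(j)}\Z\big)^{\sum_{l\in[0,j]}b_{j,l}\binom nl\frac{n-2l+1}{n-l+1}}.\tag{B}
\end{equation}}

The proof in \cite{KN} quotes two substantial theorems. One is the determination of the two-row
decomposition numbers by {\sc James} \cite[24.15]{J}. The other is the sum formula of
{\sc Schaper} \cite{Sch}. Since the decomposition numbers are at most $1$, the sum formula locates
each composition factor.

\subsubsection{Related work}

As reported in the notes added in proof to \cite{KN}, {\sc Fayers} \cite{Fa} proved the theorem
independently, and {\sc Murphy} \cite{Mu} had an explicit form of it, conditional on Schaper's
formula. {\sc Kleshchev} and {\sc Sheth} \cite{KS} determined the submodules of $S_m/pS_m$. James'
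numbers also follow from {\sc Donkin}'s description of the tilting modules for $\mathrm{SL}_2$,
see \cite{Do,Er}. {\sc Foulle} \cite{Fo} expressed $[D_j]$ explicitly by Specht modules.

For Temperley--Lieb algebras, {\sc Spencer} \cite{Sp} derived the decomposition numbers by
diagrams. {\sc Martin}, {\sc Sen\'ecal} and {\sc Spencer} \cite{MSS} went on to the submodules and
to Jantzen-like filtrations of the cell modules, using modular Jones--Wenzl idempotents.

\subsection{Results}

\subsubsection{All subquotients at once}

For $0\leq k\leq m\leq n/2$, put
\[
\nu(m,k)\;:=\;v_p\binom{n+1-m-k}{m-k}.
\]
We compute the Jantzen subquotients before knowing any decomposition number.

\medskip\noindent
{\bf Proposition} (\ref{PropMain}). {\it With $q$ an indeterminate and $S_{-1}:=0$, we have
\[
\sum_{i\geq0}q^i\,[\bar S_m(i)/\bar S_m(i+1)]\;=\sum_{k\in[0,m]}q^{\nu(m,k)}\big([S_k]-[S_{k-1}]\big).
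\]}

Setting $q=0$ gives $[D_m]$. Collecting terms accordingly gives (A) and (B), for all $n$, $m$ and
$p$, together with a closed form of $\mu(j)$; see (\ref{ThMain}). James' theorem appears as the
value at $q=1$, and Schaper's formula for two rows as the derivative at $q=1$. The only fact that
this proof takes from modular representation theory is that the $D_j$, $j<n/2$, are simple and
distinct. We claim novelty for the proof, not for the answer.

\subsubsection{The method and its sources}

The subsets of $[1,n]$ span an integral $\mathfrak{sl}_2$-module $M$, and $\eta$ is the natural map
from its invariants to its coinvariants in degree $m$. Consider the exact sequence
\[
0\to M\to\Z[t]\otimes M\to(\Z[t]/\Z)\otimes M\to 0.
\]
Up to degree $m$, it splits over $\mathfrak{sl}_2$. In the same range, its second and third terms
split into tensor products of a dual Verma module with a Verma module. On such a product, $\eta$ is
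multiplication by a binomial coefficient.

Several ingredients are familiar, and we prove them in the form needed. The splitting lemma
(\ref{LemSplit}) is the usual vanishing of $\mathrm{Ext}^1$ from standard to costandard modules,
cf.\ \cite[II.4.13]{Ja}; it is proved weight by weight, as in {\sc Fiebig}'s construction of tilting
modules \cite{Fi}. The filtration in \S\ref{SecJantzen} is that of {\sc Andersen} \cite{An}. In
characteristic zero, tensor products of the above kind are recognized as tilting by
{\sc K\aa hrstr\"om} \cite{Ka}. Our binomial coefficients are, up to sign, the values of the
contravariant form on the Verma module of highest weight $2m-n-2$, in analogy with {\sc K\"ubel}'s
comparison of Andersen and Jantzen filtrations \cite{Ku}. Lemma \ref{LemM} goes back to
{\sc Wilson} \cite{Wi} and {\sc Bier} \cite{Bi}. The multiplicities $\rk S_k-\rk S_{k-1}$ also occur
in the diagonal forms of {\sc Ducey} et al.\ \cite{Du}.

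\subsection{Conventions}

{\footnotesize
\begin{itemize}
\item[(i)] Maps and groups act on the left. Intervals $[a,b]$ consist of integers.
\item[(ii)] We let $\binom ar:=a(a-1)\cdots(a-r+1)/r!$ for all $a\in\Z$ and $r\geq0$, and
$\binom a{-1}:=0$.
\item[(iii)] Let $K_0$ be the Grothendieck group of finite dimensional $\F_p\Sym_n$-modules. If $X$
is a $\Z\Sym_n$-lattice, $[X]\in K_0$ is the class of $X/pX$. It is additive on short exact sequences
of lattices.
\item[(iv)] Let $\mathrm{ds}(x)$ be the sum of the digits of $x\geq0$ to base $p$. By Legendre's
formula, $(p-1)\,v_p\binom{x+y}{x}=\mathrm{ds}(x)+\mathrm{ds}(y)-\mathrm{ds}(x+y)$. This vanishes if
and only if $x$ and $y$ add without carry.
\end{itemize}}

\section{General considerations}

\subsection{Ladders}

\begin{lead}
We keep only the top $m+1$ weight spaces of an integral $\mathfrak{sl}_2$-module. Free and cofree
ladders play the part of modules filtered by Verma modules and by their duals.
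\end{lead}

\begin{Definition}
A {\it ladder of weight $w\in\Z$} is a graded, finitely generated free abelian group
$T=T_0\oplus\dots\oplus T_m$ with endomorphisms $E$ of degree $-1$ and $F$ of degree $+1$ such that
\[
EF-FE\;=\;w-2k\quad\text{on $T_k$, for $k\in[0,m-1]$},
\]
and such that $E^{(r)}:=E^r/r!$ and $F^{(r)}:=F^r/r!$ map $T$ to $T$ for all $r\geq0$. We put
$T_k:=0$ for $k\notin[0,m]$. A morphism between ladders of equal weight preserves degrees and
commutes with $E$ and $F$.

The ladder $T$ is {\it free} if it has homogeneous elements $y_\iota$, called {\it generators},
such that the $F^{(r)}y_\iota$ with $r+\deg y_\iota\leq m$ form a $\Z$-basis.

The dual $T^\ast=\bigoplus_k\Hom(T_k,\Z)$ is a ladder of weight $w$, on which $E$ acts as the
transpose of $F$, and $F$ as the transpose of $E$. We call $T$ {\it cofree} if $T^\ast$ is free.
Dualizing the basis above, this means that $T$ has a basis $x_{\iota,r}$, with
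$\deg x_{\iota,r}=\deg x_{\iota,0}+r$ running up to $m$, such that
\[
Ex_{\iota,r}=r\,x_{\iota,r-1}\quad(r\geq1),\qquad Ex_{\iota,0}=0.
\]
\end{Definition}

The tensor product of two ladders is their graded tensor product with the degrees above $m$
discarded. The operators are $E\otimes1+1\otimes E$ and $F\otimes1+1\otimes F$, and weights add. We
have $(T\otimes T')^\ast=T^\ast\otimes T'^\ast$.

\begin{Lemma}
\label{LemTensor}
Let $X$ and $Y$ be ladders. If $Y$ is free on generators $y$, and $x$ runs through a homogeneous
basis of $X$, then $X\otimes Y$ is free on the elements $x\otimes y$ of degree at most $m$. Dually, a
tensor product with a cofree factor is cofree.
\end{Lemma}

\begin{proof}
The elements $F^{(r)}(x\otimes y)=x\otimes F^{(r)}y+\sum_{i<r}F^{(r-i)}x\otimes F^{(i)}y$ arise from
the basis $x\otimes F^{(r)}y$ by a unitriangular substitution.
\end{proof}

\subsection{Splitting}

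\begin{Lemma}
\label{LemSplit}
A short exact sequence of ladders $0\to A\to B\xrightarrow{\pi}C\to0$ splits if $A$ is cofree and $C$
is free.
\end{Lemma}

\begin{proof}
We construct a section $\sigma$ of $\pi$ degree by degree, starting with any section in degree $0$.
Let $k\in[1,m]$, and suppose that $\sigma$ is defined in degrees below $k$ and commutes there with
$E$ and $F$.

For the basis elements $F^{(r)}y\in C_k$ with $r\geq1$, put $\sigma F^{(r)}y:=F^{(r)}\sigma y$. Then
$\sigma F=F\sigma$ on $C_{k-1}$. Hence on $C_{k-1}$, with $w$ the common weight,
\[
E\sigma F=EF\sigma=(FE+w-2k+2)\sigma=\sigma(FE+w-2k+2)=\sigma EF.
\]
Since $rF^{(r)}y\in FC_{k-1}$, the map $\sigma$ commutes with $E$ on these basis elements.

Now let $y\in C_k$ be a generator. Choose $b\in B_k$ with $\pi b=y$, and let
$a:=Eb-\sigma Ey\in A_{k-1}$. For all $r\geq0$, we have
\[
E^ra/(r+1)!\;=\;E^{(r+1)}b-\sigma E^{(r+1)}y\;\in\;\ker\pi\;=\;A.
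\]
Write $a=\sum_\iota c_\iota x_{\iota,r_\iota}$ in the basis of the cofree ladder $A$. The coefficient
of $x_{\iota,0}$ in $E^{r_\iota}a/(r_\iota+1)!$ is $c_\iota/(r_\iota+1)$, which is therefore an
integer. So $a':=\sum_\iota\frac{c_\iota}{r_\iota+1}x_{\iota,r_\iota+1}$ lies in $A_k$, and $Ea'=a$.
Put $\sigma y:=b-a'$. Then $\pi\sigma y=y$ and $E\sigma y=\sigma Ey$.
\end{proof}

\subsection{Jantzen filtration}
\label{SecJantzen}

\begin{lead}
For a ladder that is both free and cofree, the Jantzen subquotients can be read off from the
homogeneous components alone.
\end{lead}

Let $T$ be a ladder of weight $n\geq2m$. The identity of $T_m$ induces a map
\[
\eta_T:\;\;T^E:=\ker(E|_{T_m})\;\longrightarrow\;T_F:=T_m\Big/\sum_{r\geq1}F^{(r)}T_{m-r}.
\]
If $T$ is free, then $T_F$ is free abelian on the generators of degree $m$. Let $J_i(T)$ be the
$i$th subquotient of the filtration of $T^E/pT^E$ by the images of $\eta_T^{-1}(p^iT_F)$. Then $J_i$
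is an additive functor from ladders of weight $n$ to $\F_p$-vector spaces.

A ladder on which $\Sym_n$ acts by automorphisms is called {\it equivariant}.

\begin{Proposition}
\label{PropLadder}
Let $T$ be an equivariant ladder of weight $n$ that is free and cofree. In $K_0[q]$, we have
\[
\sum_{i\geq0}q^i\,[J_i(T)]\;=\sum_{k\in[0,m]}q^{\nu(m,k)}\big([T_k]-2[T_{k-1}]+[T_{k-2}]\big).
\]
\end{Proposition}

\begin{proof}
For any equivariant ladder $T$ of weight $n$, let $\delta(T)$ be the difference of the two sides.
Let $0\to A\to B\to C\to0$ be an equivariant exact sequence of such ladders. We have
\begin{equation}
\delta(B)=\delta(A)+\delta(C)\qquad\text{if $A$ is cofree and $C$ is free}.\tag{$\ast$}
\end{equation}
Indeed, the right hand side of the formula is always additive. By (\ref{LemSplit}), the sequence
$0\to J_i(A)\to J_i(B)\to J_i(C)\to0$ is exact. Its maps are equivariant by functoriality, although
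the splitting need not be.

In the first two steps, $X$ is cofree and $Y$ is free. Both are equivariant, and their weights $w_X$
and $w_Y$ have sum $n$.

\smallskip
{\it Step 1. If all generators of $X^\ast$ have degree $a$ and all generators of $Y$ have degree $b$,
then $T:=X\otimes Y$ satisfies $\delta(T)=0$.}

Put $k:=a+b$, $s:=m-k$ and $W:=X_a\otimes Y_b$. We may assume $s\geq0$, for otherwise $T=0$. Given
$x\in X_a$ and $y\in Y_b$, define $x_i\in X_{a+i}$ and $y_i\in Y_{b+i}$ by $E^{(i)}x_i=x$ and
$y_i=F^{(i)}y$. The maps $x\mapsto x_i$ and $y\mapsto y_i$ are equivariant isomorphisms. Thus
$T_l\cong W^{\oplus(l-k+1)}$ for $l\in[k,m]$, and $T_l=0$ for $l<k$. So the right hand side of the
formula equals $q^{\nu(m,k)}[W]$.

Let $\alpha:=w_X-2a$ and $\beta:=w_Y-2b$. From $Ex_i=ix_{i-1}$, $Fy_i=(i+1)y_{i+1}$ and the
commutation rule, induction on $i$ gives
\[
Fx_i=(\alpha-i)\,x_{i+1},\qquad Ey_{i+1}=(\beta-i)\,y_i.
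\]
For $z_i\in Y_{b+s-i}$, we have $E\sum_{i\leq s}x_i\otimes z_i=\sum_{i<s}x_i\otimes(Ez_i+(i+1)z_{i+1})$.
Letting $x$ run through a basis of $X_a$, we obtain an isomorphism
\[
\varphi:W\to T^E,\qquad x\otimes y\mapsto\sum_{i\in[0,s]}(-1)^i\,x_i\otimes E^{(i)}y_s
=\sum_{i\in[0,s]}(-1)^i\binom{\beta-s+i}{i}\,x_i\otimes y_{s-i}.
\]
By (\ref{LemTensor}), we also have an isomorphism $\psi:W\to T_F$, $x\otimes y\mapsto x_s\otimes y$.
In the torsion free group $T_F$, we may move $F$ across the tensor sign at the cost of a sign. Hence
$x_i\otimes y_{s-i}$ equals $(-1)^{s-i}\binom{\alpha-i}{s-i}\,x_s\otimes y$ there. Consequently,
$\eta_T\varphi=(-1)^sc\,\psi$, where
\[
c\;=\sum_{i\in[0,s]}\binom{\beta-s+i}{i}\binom{\alpha-i}{s-i}
\;=\;\binom{\alpha+\beta-s+1}{s}\;=\;\binom{n+1-m-k}{m-k}.
\]
The middle equality is Vandermonde's: take the coefficient of $z^s$ in
$(1-z)^{s-\beta-1}(1-z)^{s-\alpha-1}$. So $J_i(T)\cong W/pW$ for $i=\nu(m,k)$, and $J_i(T)=0$ for all
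other $i$.

\smallskip
{\it Step 2. We have $\delta(X\otimes Y)=0$ in general.}

Suppose that $Y$ has generators in different degrees, the least of which is $b$. Then $EY_b=0$, so
$Y':=\bigoplus_rF^{(r)}Y_b$ is an equivariant subladder by the formula for $Ey_{i+1}$ above. Both $Y'$
and $Y/Y'$ are free. By (\ref{LemTensor}), we may apply $(\ast)$ to
\[
0\to X\otimes Y'\to X\otimes Y\to X\otimes(Y/Y')\to0.
\]
Likewise, if $X^\ast$ has generators in different degrees, we obtain by duality an equivariant exact
sequence $0\to X''\to X\to X'\to0$ of nonzero cofree ladders, and $(\ast)$ applies to its tensor
product with $Y$. Induction on $\rk X+\rk Y$ reduces the assertion to Step 1.

\smallskip
{\it Step 3. Conclusion.}

Let $P$ be the ladder of weight $0$ with basis $1,t,\dots,t^m$, on which $Et^k=kt^{k-1}$ and
$Ft^k=-kt^{k+1}$, and on which $\Sym_n$ acts trivially. It is cofree. The constants form a subladder
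$\Z$, and $P/\Z$ is free on $t$, since $F^{(r)}t=(-1)^rt^{r+1}$. Let $T$ be as in the statement. By
(\ref{LemTensor}), we may apply $(\ast)$ to
\[
0\to T\to P\otimes T\to(P/\Z)\otimes T\to0.
\]
By Step 2, $\delta$ vanishes on the middle term, because $P$ is cofree and $T$ is free. It vanishes on
the last term, because $T$ is cofree and $P/\Z$ is free. Hence $\delta(T)=0$.
\end{proof}

\section{Elementary divisors for Specht modules}

\subsection{Specht modules}

\begin{lead}
We show that (\ref{PropLadder}) applies to the permutation modules on subsets, and that it computes
the Jantzen subquotients of $S_m$.
\end{lead}

Let $M_k$ be the free abelian group on the $k$-element subsets of $[1,n]$, and let
$M=M(n):=M_0\oplus\dots\oplus M_m$. Let $E^{(r)}$ send a set to the sum of its subsets with $r$
elements fewer, and let $F^{(r)}$ send it to the sum of its supersets with $r$ elements more. Then
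$M(n)=M(1)^{\otimes n}$ is an equivariant ladder of weight $n$. The form for which the subsets are
orthonormal makes $E$ adjoint to $F$, so that $M\cong M^\ast$.

\begin{Lemma}
\label{LemM}
For all $m,n\geq0$ with $n\geq2m-1$, the ladder $M(n)$ is free, and hence also cofree.
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By (\ref{LemTensor}), we may assume $n=2m-1$.
By induction, there are elements $y$ such that the $F^{(r)}y$ form a basis in degrees below $m$. The
number of elements $F^{(r)}y$ of degree $m$ is $\rk M_{m-1}=\rk M_m$, so it suffices to show that
they span $M_m$. Their span contains $F^{(r)}M_{m-r}$ for all $r\geq1$. Every $m$-element subset is
the complement of an $(m-1)$-element subset $I$, and by inclusion and exclusion this complement equals
$\sum_{H\subseteq I}(-1)^{|H|}F^{(m-|H|)}H$.
\end{proof}

From now on, $n\geq2m$ again. Recording a tabloid by its second row identifies $M_k$ with
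$M^{(n-k,k)}$, compatibly with the forms.

\begin{Lemma}
\label{LemS}
For $k\in[0,m]$, we have $S_k=\ker(E|_{M_k})$ and $[M_k]-[M_{k-1}]=[S_k]$. The map $\eta_M$ identifies
with $\eta:S_m\to S_m^\ast$.
\end{Lemma}

\begin{proof}
Write a subset $I$ as the monomial $\prod_{i\in I}z_i$. Then $E=\sum_i\partial/\partial z_i$. It kills
the polytabloids, these being the products $\prod_{l\in[1,k]}(z_{b_l}-z_{a_l})$ with $2k$ distinct
indices. There are $\binom nk-\binom n{k-1}$ standard tableaux. The polytabloid of each of them is its
second row plus a combination of subsets with smaller sum of elements. So these polytabloids span a
direct summand of the group $M_k$ of rank $\binom nk-\binom n{k-1}$. Since $M$ is cofree,
$E:M_k\to M_{k-1}$ has finite cokernel, so its kernel has this rank too. Thus $S_k=\ker(E|_{M_k})$.

The basis of a cofree ladder shows that $E^{(r)}$ maps $\ker(E^{r+1}|_{M_k})$ onto
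$\ker(E|_{M_{k-r}})=S_{k-r}$, with kernel $\ker(E^r|_{M_k})$. Hence $[M_k]=[S_k]+\dots+[S_0]$.

Finally, $M_F$ is torsion free, and the form identifies its dual with
$(\sum_{r\geq1}F^{(r)}M_{m-r})^\perp=\ker(E|_{M_m})=S_m$. So $M_F=S_m^\ast$, and $\eta_M$ sends $\xi$ to
$(\xi,-)$.
\end{proof}

Combining (\ref{PropLadder}), (\ref{LemM}) and (\ref{LemS}), we obtain the following.

\begin{Proposition}
\label{PropMain}
In $K_0[q]$, we have
\[
\sum_{i\geq0}q^i\,[\bar S_m(i)/\bar S_m(i+1)]\;=\sum_{k\in[0,m]}q^{\nu(m,k)}\big([S_k]-[S_{k-1}]\big).
\]
\end{Proposition}

\subsection{Two-row partitions}

\begin{lead}
It remains to sort the terms of (\ref{PropMain}) into simple modules. The rule is to remove from the
two entries of the binomial coefficient what their digits have in common.
\end{lead}

\begin{Lemma}
\label{LemDigits}
Given $k\in[0,m]$, there is exactly one $j\in[k,m]$ such that $f_p(n-2j,m-j)=1$ and $\nu(j,k)=0$. It
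satisfies $\nu(m,j)=\nu(m,k)$.
\end{Lemma}

\begin{proof}
Put $a:=m-k$ and $b:=n+1-m-k$, so that $0\leq a<b$. Write $j=k+u$ with $u\in[0,a]$. Then
\[
m-j=a-u,\qquad n-2j+1=(a-u)+(b-u).
\]
The condition $f_p(n-2j,m-j)=1$ says that $a-u$ and $b-u$ have no nonzero digit in a common position.
(The requirement on the leading digit is then automatic, as $a-u<b-u$.) Since
$\nu(j,k)=v_p\binom{n-2j+1+u}{u}$, the condition $\nu(j,k)=0$ says that $(a-u)+(b-u)$ and $u$ add
without carry.

Denote digits by subscripts. If both conditions hold, then $a_i=(a-u)_i+u_i$ and $b_i=(b-u)_i+u_i$,
where $(a-u)_i=0$ or $(b-u)_i=0$. This forces $u_i=\min(a_i,b_i)$ for all $i$. Conversely, this choice
of $u$ satisfies both conditions, since $(a_i-u_i)+(b_i-u_i)+u_i=\max(a_i,b_i)<p$.

Subtracting this $u$ from $a$ and $b$ changes neither $b-a$ nor $\mathrm{ds}(a)-\mathrm{ds}(b)$. So
$v_p\binom{b-u}{a-u}=v_p\binom ba$ by Legendre's formula, that is, $\nu(m,j)=\nu(m,k)$.
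\end{proof}

\begin{Theorem}
\label{ThMain}
Let $n\geq1$, let $0\leq m\leq n/2$ and let $p$ be a prime. Formulas {\rm(A)} and {\rm(B)} of
\S{\rm\ref{SecKN}} hold. Moreover, for $j\in[0,m]$, we have
\[
\mu(j)\;=\;f_p(n-2j,m-j)\cdot v_p\binom{n+1-m-j}{m-j}.
\]
\end{Theorem}

\begin{proof}
The constant term of (\ref{PropMain}), with $j$ in place of $m$, reads
\[
[D_j]\;=\sum_{k\in[0,j],\ \nu(j,k)=0}\big([S_k]-[S_{k-1}]\big).
\]
Grouping the indices $k$ in (\ref{PropMain}) according to (\ref{LemDigits}) therefore gives
\begin{equation}
\sum_{i\geq0}q^i\,[\bar S_m(i)/\bar S_m(i+1)]\;=\sum_{j\in[0,m]}f_p(n-2j,m-j)\,q^{\nu(m,j)}\,[D_j].
\tag{1}
\end{equation}
At $q=1$, this is James' theorem,
\begin{equation}
[S_m]\;=\sum_{j\in[0,m]}f_p(n-2j,m-j)\,[D_j].\tag{2}
\end{equation}
Next, differentiate (1) and (\ref{PropMain}) at $q=1$. As $\nu(m,m)=0$, summation by parts yields
\begin{align*}
\sum_{j\in[0,m-1]}f_p(n-2j,m-j)\,\nu(m,j)\,[D_j]
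&=\sum_{i\in[0,m-1]}\big(\nu(m,i)-\nu(m,i+1)\big)[S_i]\\
&=\sum_{i\in[0,m-1]}v_p\Big(\frac{n+1-m-i}{m-i}\Big)[S_i],
\end{align*}
which is Schaper's expression. By (2), with $i$ in place of $m$, the last sum equals
$\sum_{j<m}\mu(j)[D_j]$. Comparing coefficients gives the formula for $\mu(j)$ if $j<m$. If $j=m$,
both of its sides vanish. Now (1) becomes (A).

Taking dimensions in (A), we see that $\Z_{(p)}\otimes(S_m^\ast/S_m)$ is the direct sum over
$j\in[0,m]$ of $f_p(n-2j,m-j)\dim D_j$ copies of $\Z/p^{\mu(j)}\Z$. We may omit the factor
$f_p(n-2j,m-j)$ and the index $j=m$, since $\mu(j)=0$ if that factor vanishes or if $j=m$. Inverting
(2) gives $\dim D_j=\sum_{l\in[0,j]}b_{j,l}\rk S_l$, where
$\rk S_l=\binom nl-\binom n{l-1}=\binom nl\frac{n-2l+1}{n-l+1}$. This proves (B).
\end{proof}

Taking dimensions in (\ref{PropMain}) at every prime also gives a description over $\Z$ that involves
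no digits.

\begin{Corollary}
\label{CorGlobal}
Let $C_k$ be the cyclic group of order $\binom{n+1-m-k}{m-k}$. As abelian groups,
\[
S_m^\ast/S_m\;\oplus\bigoplus_{k\in[0,m-1]}C_k^{\,\rk S_{k-1}}\;\cong\bigoplus_{k\in[0,m-1]}C_k^{\,\rk S_k}.
\]
\end{Corollary}

\subsection{Numerical examples}

\begin{lead}
\begin{Example}
For $m=2$, (\ref{CorGlobal}) gives $S_2^\ast/S_2\cong\Z/\binom{n-1}2\Z\oplus(\Z/(n-2)\Z)^{n-2}$, in
agreement with \cite[\S2.3]{KN}.
\end{Example}

\begin{Example}
Let $n=8$ and $m=4$. For $k=0,\dots,4$, the binomial coefficients are $5,4,3,2,1$, and the differences
$\rk S_k-\rk S_{k-1}$ are $1,6,13,8,-14$. So the elementary divisors of $S^{(4,4)}$ are
$2^1\cdot6^7\cdot12^5\cdot60^1$, the exponents denoting multiplicities. At $p=2$, (\ref{LemDigits})
sends $k=0,2,4$ to $j=4$, and indeed $\dim D_4=1+13-14=0$. It fixes $k=3$ and $k=1$. These contribute
$D_3$, of dimension $8$, to the subquotient $i=1$, and $D_1$, of dimension $6$, to the subquotient
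$i=2$.
\end{Example}
\end{lead}

\section{Transposition}

\begin{lead}
The passage from two rows to two columns is known \cite[\S4]{KN}, \cite{Fa}, and it is not used above.
For completeness, we include the argument, which is essentially that of \cite{KN}.
\end{lead}

\begin{Corollary}
Let $h:=n!/\rk S_m$. The $i$th Jantzen subquotient of $S^{(2^m,1^{n-2m})}$ at $p$ is the sign twist of
$\bar S_m(v_p(h)-i)/\bar S_m(v_p(h)-i+1)$ if $i\leq v_p(h)$, and zero otherwise. Its composition factors
are thus given by {\rm(A)}. The elementary divisors of this module are the numbers $h/d$, where $d$
runs through those of $S_m$.
\end{Corollary}

\begin{proof}
Let $\Lambda:=\Z\Sym_n$. For a $\lambda$-tableau, let $\rho$ be the sum over its row group and $\kappa$
the signed sum over its column group. Then $M^\lambda=\Lambda\rho$, and $S^\lambda=\Lambda\kappa\rho$ is
a direct summand of it as an abelian group \cite[\S8]{J}. So $M^\lambda\to S^{\lambda,\ast}$ is onto.
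For $x\in\Lambda$ and $g\in\Sym_n$, the value $(x\rho,g\kappa\rho)$ is the coefficient of $g$ in
$x\rho\kappa$. Hence $S^{\lambda,\ast}\cong\Lambda\rho\kappa$, and $\eta$ becomes right multiplication
by $\kappa$.

Take $\lambda=(n-m,m)$. Transposing the tableau and twisting by the sign interchanges $\rho$ and
$\kappa$. So the twisted Gram map $\eta'$ of the transposed partition is right multiplication by $\rho$
from $\Lambda\rho\kappa$ to $\Lambda\kappa\rho$. Young's identity $(\kappa\rho)^2=h\kappa\rho$ gives
$\eta'\eta=h$. Thus bases that diagonalize $\eta$, with entries $d$, diagonalize $\eta'$, with entries
$h/d$. In these bases, one sees that the equivariant map $\xi\mapsto p^{-i}\eta'\xi$ induces an
isomorphism from the $i$th subquotient for $\eta'$ onto the $(v_p(h)-i)$th subquotient for $\eta$.
\end{proof}

\end{document}
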